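# Concentration and Second-Order Asymptotics for Grid Peeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grid peeling repeatedly deletes the vertices of the convex hull of a set of lattice points. Eppstein, Har-Peled, and Nivasch asked how accurately it approximates the affine curve-shortening flow. We prove two results on this question. The first bounds the relative error by $n^{-1/3+o(1)}$ for any smooth, uniformly convex curve of size $n$. The second, our main result, shows that a disc of radius $n$ has $\frac34\mathfrak c n^{4/3}$ layers, minus an explicit term governed by zeros of $\zeta$, minus a positive term of size $n^{8/9+o(1)}$. Hence the relative error in the layer count is not $o(n^{-4/9})$, and under the Riemann hypothesis it equals $n^{-4/9+o(1)}$.

**Contents.** 1. Introduction. 2. Comparison Principles and Lattice Point Counts. 3. Proof of the Concentration Estimate. 4. The Polygonal Flow. 5. Barriers From Glued Parabolas. 6. Approximating a Disc. 7. Lattice Point Counts Along the Flow.

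## 1. Introduction

### 1.1.­ Preface

The convex layers of a finite planar set are obtained by deleting the vertices of its convex hull and repeating. They were introduced by Barnett [6] as a way to order multivariate data. For random points, Dalal [8] found the order of the number of layers. Calder–Smart [7] then proved that the layers have a limit shape, which moves by a power of its curvature.

For lattice points, Har-Peled–Lidický [12] showed that the $n\times n$ grid has order $n^{4/3}$ layers, and Yan [19] recently found the order in every dimension. Eppstein–Har-Peled–Nivasch [9] observed that the layers inside a large convex curve appear to follow the affine curve-shortening flow. They conjectured that this holds in the limit, and asked for rigorous bounds on the accuracy of the approximation.

The closest earlier work on that question is by Rote–Rüber–Saghafian [17]. They constructed explicit polygons, called grid parabolas, that peeling reproduces up to translation. From these they determined the constant relating the two time scales. They also obtained a relative error $O(n^{-1/3}\log n)$ when the initial curve is a parabola with a rational axis. We know of no error bound in the literature for any closed curve, and of no prediction for the true size of the error.

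In this paper we address both points. Theorem 1.1 gives the exponent $1/3$ for all smooth, uniformly convex curves. Theorem 1.2 determines the error in the number of layers of a disc. It is the sum of an arithmetic term, similar to the one in the primitive circle problem [13], and a geometric term of relative size $n^{-4/9+o(1)}$. The latter has a fixed sign and makes peeling faster than the flow.

Our method is adapted from the concentration bound of Aggarwal–Huang [1] for non-intersecting Brownian bridges, which builds on work of Laslier–Toninelli [15]. There, a monotone model is trapped between barriers. Near any point, a barrier is compared with a well-understood solution having the same local profile. The error is governed by how many derivatives the family of such solutions can match, and it is made small by passing to an infinite-dimensional family.

Here the well-understood solutions are the grid parabolas. Those with a vertical axis match any curvature. After an oscillating correction is added to the barrier, in the spirit of Evans [10], they yield Theorem 1.1. They cannot resolve anything finer than $n^{-1/3}$, since their speeds are spaced by that relative amount.

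To go further we let the axis vary, which matches one more derivative. We show that grid parabolas with different axes can be glued along lattice directions. This produces a family of barriers indexed by convex lattice polygons $D$ of size $R\asymp n^{1/3}$, with one parabola for each edge of $D$. These barriers are accurate to $O(n^{2/3})$ layers.

The polygon $D$ shrinks in time by losing its vertices, so a second peeling process appears at scale $R$. Its duration satisfies an exact identity involving the Dirichlet energy of $\partial D$. A convex lattice polygon of size $R$ has only $O(R^{2/3})$ edges, so this energy is at least of order $R^{-4/3}=n^{-4/9}$. We prove a nearly matching upper bound on its time average by a multiscale count of lattice points.

### 1.2. Peeling and the Affine Curve-Shortening Flow

For $X\subseteq\mathbb Z^2$, set
$$\mathsf PX=\{p\in X: p\in\operatorname{conv}(X\setminus\{p\})\}.$$
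We call $X$ *lattice convex* if $X=\mathbb Z^2\cap\operatorname{conv}X$. The map $\mathsf P$ preserves lattice convexity and inclusions. The *layer number* $\mathsf L(K)$ of a bounded convex set $K$ is the least $j$ for which $\mathsf P^j(K\cap\mathbb Z^2)$ is empty. Let $\mathcal B_r$ be the closed disc of radius $r$ centered at $0$, and abbreviate $\mathsf L(n)=\mathsf L(\mathcal B_n)$. Throughout, $n$ is a large real number.

Set $e_\theta=(\cos\theta,\sin\theta)$ and $\ell_\theta(x,y)=x\sin\theta-y\cos\theta$. The support function of $K$ is $h_K(\theta)=\sup_K\ell_\theta$. Thus $\theta$ is the direction of the counterclockwise tangent, and $h_K''+h_K$ is the radius of curvature. The *affine curve-shortening flow* is the equation
$$-\partial_th\cdot(h''+h)^{1/3}=1. \tag{1.1}$$
If $\partial K$ is smooth with positive curvature, then (1.1) has a solution $K(t)$ starting from $K$. It retains these properties until it shrinks to a point at a time $T_K$ [3]. For the unit disc, $T_K=3/4$.

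The constant found in [17] is
$$\mathfrak c=\Big(\frac{\pi^2}{2\zeta(3)}\Big)^{1/3}=1.6012\ldots$$
We will use the measures
$$\nu=\sum_{u\in\mathbb Z^2\setminus\{0\}}\nu_u\delta_u,\quad\text{where }\nu_u=\frac{|u|}{\gcd(u)},\qquad\text{and}\qquad\overline\nu=3\mathfrak c^{-3}|x|\,dx,$$
and the function
$$M(R)=\int_0^R(\nu-\overline\nu)(\mathcal B_r)\,dr=\sum_u\nu_u(R-|u|)_+-\frac{\pi R^4}{2\mathfrak c^3}.$$
We write $a\ll b$ for $a=O(b)$, and $a\asymp b$ if $a\ll b\ll a$. Implicit constants may depend on $\varepsilon$.

### 1.3. Results

The first result is a concentration bound for the layers. It is established in Section 3.

**Theorem 1.1.** *Let $K$ be a convex body whose boundary is smooth with positive curvature, and fix $t_*<T_K$ and $\varepsilon>0$. There is a constant $C$ such that, for all large $n$ and all $t\in[0,t_*]$, the Hausdorff distance between*
$$n^{-1}\operatorname{conv}\mathsf P^{\lfloor\mathfrak ctn^{4/3}\rfloor}(nK\cap\mathbb Z^2)\qquad\text{and}\qquad K(t)$$
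*is at most $Cn^{-1/3+\varepsilon}$.*

The second result is unconditional as well. It is established in Section 4.2.

**Theorem 1.2.** *There is a constant $c>0$ such that, for every $\varepsilon>0$ and all large $n$,*
$$cn^{8/9}\le\frac34\mathfrak cn^{4/3}-\frac1{2\pi}M(\mathfrak cn^{1/3})-\mathsf L(n)\le n^{8/9+\varepsilon}.$$

The size of $M$ is controlled by zeros of $\zeta$. Denote
$$\mathsf E(n)=\tfrac34\mathfrak cn^{4/3}-\mathsf L(n),\qquad Z(z)=\sum_{u\ne0}|u|^{-z}=4\zeta(z/2)L(z/2,\chi_4).$$

**Corollary 1.3.** *The following statements hold.*

1. *We have $\mathsf E(n)\ll n^{1+\varepsilon}$, and $\mathsf E(n)\ge cn^{8/9}/2$ for arbitrarily large $n$.*
2. *Suppose that $\zeta$ has no zero with real part greater than $\beta$. Then $\mathsf E(n)\ll n^{8/9+\varepsilon}+n^{(2+\beta)/3+\varepsilon}$. If $\beta<2/3$, in particular under the Riemann hypothesis, then $\mathsf E(n)=n^{8/9+o(1)}$.*
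3. *Conversely, suppose that $\mathsf E(n)\ll n^{(2+\beta)/3}$ for some $\beta>2/3$. Then every zero of $\zeta$ with real part greater than $\beta$ is also a zero of $Z$.*
4. *For the unit disc, the exponent $1/3$ in Theorem 1.1 cannot be replaced by any number greater than $4/9$.*

We do not determine the optimal exponent for the Hausdorff distance. Our results place it in $[1/3,4/9]$.

### 1.4. Outline

Section 2 collects facts on comparison, grid parabolas, and lattice points. Section 3 proves Theorem 1.1. In Section 4 we introduce the flow of lattice polygons and reduce Theorem 1.2 to three propositions. These are proved in Sections 5, 6, and 7.

## 2. Comparison Principles and Lattice Point Counts

### 2.1. Monotonicity and Grid Parabolas

In this section we record a local form of monotonicity and recall the exact solutions of [17]. It is convenient to index directions by their slope. Set $\mathsf h_X(\xi)=\sup_{(x,y)\in X}(\xi x-y)$, so that $\mathsf h_X(\xi)=(1+\xi^2)^{1/2}h_X(\arctan\xi)$. In this coordinate, (1.1) becomes $-\partial_t\mathsf h\cdot(\mathsf h'')^{1/3}=1$.

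**Lemma 2.1.** *Let $X,Y$ be finite lattice convex sets, and let $J$ be a compact interval. If $\mathsf h_X\le\mathsf h_Y$ on $J$, and $\mathsf h_{\mathsf PX}\le\mathsf h_{\mathsf PY}$ at the endpoints of $J$, then $\mathsf h_{\mathsf PX}\le\mathsf h_{\mathsf PY}$ on $J$.*

*Proof.* Suppose not. Then there is $p\in\mathsf PX$ such that the arc of directions $\{\theta:\ell_\theta(p)>h_{\mathsf PY}(\theta)\}$ meets $\arctan J$. This arc avoids the endpoints of $\arctan J$, so it lies inside $\arctan J$.

Since $p\notin\mathsf PY$ and $Y$ is lattice convex, we have $p\notin\operatorname{conv}(Y\setminus\{p\})$. So there is an open set of $\theta$ on which $\ell_\theta(p)$ exceeds $\ell_\theta$ at every point of $Y\setminus\{p\}$. These $\theta$ lie in the arc above, and hence satisfy $h_X(\theta)\le h_Y(\theta)\le\ell_\theta(p)$. Thus $p$ is a vertex of $\operatorname{conv}X$, contradicting $p\in\mathsf PX$. ∎

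For an odd integer $w\ge1$, concatenate the vectors $\lfloor w/q\rfloor(q,p)$, over reduced fractions $p/q$ with $1\le q\le w$, in order of slope. Let $Y_w$ be the set of lattice points on or above the resulting lattice chain. Set $H_w=\sum_qq\phi(q)\lfloor w/q\rfloor$, where $\phi$ is Euler's function.

**Lemma 2.2** ([17, Theorem 2 and Section 3]). *We have $\mathsf P^wY_w=Y_w+(0,1)$ and $H_w=\mathfrak c^{-3}w^3+O(w^2\log(2w))$.*

The second derivative of $\mathsf h_{Y_w}$ is $\sum_{p/q}q\lfloor w/q\rfloor\delta_{p/q}$. Expanding it in a Fourier series, Lemma 2.2 gives
$$\mathsf h_{\mathsf P^jY_w}(\xi)=\frac{H_w}2\xi^2+\chi_w(\xi)-\frac jw+(\text{an affine function of }\xi)+O(1), \tag{2.1}$$
where the affine function does not depend on $j$, and
$$\chi_w(\xi)=-\sum_{i=1}^w\sum_{k\ne0}\frac{\gamma_i(k)}{4\pi^2k^2}e^{2\pi\mathrm ik\xi},\qquad\gamma_i(k)=\sum_{q\mid i}q\,c_q(k).$$
Here $c_q(k)$ is the Ramanujan sum. Since $|c_q(k)|\le\gcd(q,k)$, the divisor bound gives
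$$\sum_{0<|k|\le k_0}|\gamma_i(k)|\ll k_0\,i^{1+\varepsilon}. \tag{2.2}$$

Lemma 2.1 applies to $Y_w$ and its peels. Indeed, discarding the points of $Y_w$ above a sufficiently high level does not affect finitely many of the functions (2.1) on a compact interval.

### 2.2. Weighted Lattice Point Counts

In this section we compare $\nu$ with $\overline\nu$ on convex sets. Let $\alpha(e)=\prod_{p\mid e}(1-p)$, the product being over primes. Then
$$|\alpha(e)|\le e,\qquad\sum_{e\mid g}\frac{\alpha(e)}e=\frac1g,\qquad\sum_{e\ge1}\frac{\alpha(e)}{e^3}=\frac{\zeta(3)}{\zeta(2)}=3\mathfrak c^{-3}. \tag{2.3}$$
Since $\alpha(e)=\sum_{d\mid e}d\mu(d)$, the prime number theorem with its classical error term [16] gives
$$\sum_{e\le x}\alpha(e)\ll x^2(\log x)^{-4}. \tag{2.4}$$

**Lemma 2.3.** *Let $A\ge2$, and let $C\subseteq\mathcal B_A$ be a convex set contained in an axis-parallel square of side $H\ge1$. Then*
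$$\sum_{u\in C\cap\mathbb Z^2\setminus\{0\}}\gcd(u)^{-1}=3\mathfrak c^{-3}|C|+O(HA^\varepsilon).$$

*Proof.* We may assume that $H\le2A$. By (2.3), the sum equals $\sum_ee^{-1}\alpha(e)\,\#(C\cap e\mathbb Z^2\setminus\{0\})$. For $e\le H$, the count is $|C|e^{-2}+O(H/e)$.

For $e>H$, the count is at most $1$. If it is $1$, then $e$ divides a nonzero coordinate of a lattice point of $C$. There are $O(H)$ such coordinates, so $O(HA^\varepsilon)$ values of $e$ contribute. Finally, $|C|\sum_{e>H}e^{-2}\ll H$. ∎

For $r\ge2$ and $\rho\in(0,2]$, define
$$y_{r,\rho}(\theta)=\min_{l\in\mathbb Z^2\setminus\{0\}}r\rho\big(\rho|l|+|\ell_\theta(l)|\big).$$
Up to constants, this is the lattice width of a rectangle with a side $r\rho^2$ parallel to $e_\theta$ and a side $r\rho$ perpendicular to it.

**Corollary 2.4.** *Let $C\subseteq\mathcal B_{O(r)}$ be convex and contained in a bounded dilate of such a rectangle. If $y=y_{r,\rho}(\theta)\ge1$, then*
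$$|\nu(C)-\overline\nu(C)|\ll r^{3+\varepsilon}\rho^3/y.$$
*In particular, $|\nu(C)-\overline\nu(C)|\ll r^{2+\varepsilon}$ for every convex $C\subseteq\mathcal B_r$.*

*Proof.* The expression minimized in the definition of $y$ is a norm, whose unit ball has area of order $(r^2\rho^3)^{-1}$. By Minkowski's second theorem, $\mathbb Z^2$ has a basis $l_1,l_2$ with norms $O(r^2\rho^3/y)$.

The map $u\mapsto(l_1\cdot u,l_2\cdot u)$ preserves areas and greatest common divisors. It sends $C$ into a square of side $O(r^2\rho^3/y)$ lying within distance $O(r^2)$ of the origin. Apply Lemma 2.3 to the images of $C$ and $C\cap\mathcal B_x$, subtract, and integrate over $0\le x\ll r$. This gives the first claim, and the case $\rho=1$ gives the second. ∎

## 3. Proof of the Concentration Estimate

### 3.1. Proof of Theorem 1.1

In this section we reduce Theorem 1.1 to a local comparison statement. Set $N=n^{1/3}$ and $t_j=j/(\mathfrak cN^4)$, and fix a small $\varepsilon>0$. The following proposition is established in Section 3.2.

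**Proposition 3.1.** *Fix $B>1$, and let $n$ be large. Let $\Phi$ be a function on $[\xi_1-1,\xi_1+1]\times[0,t_{j_1}]$ with*
$$\|\Phi\|_{C^4}\le B,\qquad\Phi''\ge B^{-1},\qquad-\partial_t\Phi\ge B^{-1}.$$
*Let $X$ be a finite lattice convex set with $\mathsf P^{j_1}X\neq\emptyset$, and set $\Delta(\xi,j)=\mathsf h_{\mathsf P^jX}(\xi)-n\Phi(\xi,t_j)$. Call $(\xi,j)$ marginal if $|\xi-\xi_1|\ge1/2$ or $j\le N^2$. Set $\omega=N^{-1+\varepsilon}$.*

1. *If $-\partial_t\Phi\cdot(\Phi'')^{1/3}\le1-\omega$, then $\max\Delta$ exceeds the maximum of $\Delta$ over marginal points by at most $N^{2+\varepsilon}$.*
2. *If $-\partial_t\Phi\cdot(\Phi'')^{1/3}\ge1+\omega$, then the same holds for $-\Delta$.*

*Proof of Theorem 1.1.* Let $h(\theta,t)$ be the support function of $K(t)$, and let $h_j$ be that of $\mathsf P^j(nK\cap\mathbb Z^2)$. Set $\omega_1=N^{-1+3\varepsilon}$ and $\omega_2=N^{-1+2\varepsilon}$, and define the barriers
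$$\Psi^\pm(\theta,t)=h\big(\theta,(1\mp\omega_1)t\big)\pm\omega_2.$$
It suffices to show that $n\Psi^-(\cdot,t_j)<h_j<n\Psi^+(\cdot,t_j)$ whenever $t_j\le t_*$. Suppose this first fails at step $j_1$, in a direction $\theta_1$.

Consider a convex set of diameter $O(n)$ that contains a disc of radius $\asymp n$. Each of its points is within $O(1)$ of an interior lattice point, and interior points survive peeling. Hence $h_0=nh(\cdot,0)+O(1)$, and $0\le h_{j-1}-h_j\ll1$ for $j\le j_1$. It follows that $j_1>N^2$. Moreover, both inequalities hold with margin $n\omega_2/2$ for $j\le N^2$, and they hold up to $O(1)$ for $j\le j_1$.

After rotating by a multiple of $\pi/2$, we may assume that $\xi_1=\tan\theta_1\in[-1,1]$ and $|\theta_1|\le\pi/4$. Let $\pm$ be the sign of the barrier that was reached, and set
$$\Phi(\xi,t)=(1+\xi^2)^{1/2}\Psi^\pm(\arctan\xi,t)\pm\omega_2(\xi-\xi_1)^2.$$
Then $-\partial_t\Phi\cdot(\Phi'')^{1/3}=1\mp\omega_1+O(\omega_2)$, so Proposition 3.1 applies. We have $\pm\Delta(\xi_1,j_1)\ge0$, while $\pm\Delta\le-n\omega_2/5=-N^{2+2\varepsilon}/5$ at marginal points. This is a contradiction. ∎

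### 3.2. Proof of Proposition 3.1

In this section we match $\Phi$ with a grid parabola near a point of contact. The oscillation $\chi_w$ is too large to be ignored, so we first add a version of it to the barrier.

*Proof of Proposition 3.1.* We prove the first statement. For the second, replace $1+\omega/2$ by $1-\omega/2$ below and reverse the inequalities.

Set $W(\xi,t)=(1+\omega/2)\mathfrak cN(\Phi'')^{1/3}$. Then $W\asymp N$, and its first two derivatives are $O(N)$. Fix a smooth function $S$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and define
$$\chi(\xi,t)=-\sum_{i\ge1}\sum_{k\ne0}\frac{\gamma_i(k)}{4\pi^2k^2}e^{2\pi\mathrm ik\xi}\,S\Big(\frac{\min\{|k|,N\}}N\big(W(\xi,t)-i\big)\Big).$$
Only $i\ll N$ contribute, so (2.2) gives $|\chi|\ll N^{2+\varepsilon/4}$. It therefore suffices to show that $\Delta-\chi$ cannot attain its maximum at a point $(\xi_0,j_0)$ that is not marginal.

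Suppose that it does, and consider the window
$$|\xi-\xi_0|\le N^{-1},\qquad j_0-\lfloor N^2\rfloor\le j\le j_0.$$
Choose an odd integer $w$ within $1$ of $W(\xi_0,t_{j_0})$, so that $W=w+O(1)$ on the window. We claim that, on the window,
$$\chi=\chi_w+(\text{an affine function of }\xi)+O(N^{\varepsilon/2}). \tag{3.1}$$

Indeed, the $(i,k)$ term of $\chi-\chi_w$ vanishes there unless $\min\{|k|,N\}\ll N/(1+|i-w|)$. The terms with $|k|>N$ thus have $|i-w|\ll1$, and by (2.2) they contribute $O(N^{\varepsilon/4})$. For a term with $|k|\le N$, the second derivative in $\xi$ and the first derivative in $t$ are $O(|\gamma_i(k)|)$. So this term is affine in $\xi$ up to $O(N^{-2}|\gamma_i(k)|)$. By (2.2), these errors sum to
$$O\Big(N^{-2}\sum_{i\ll N}\frac{N^{2+\varepsilon/4}}{1+|i-w|}\Big)=O(N^{\varepsilon/2}),$$
which proves (3.1).

Next, evaluating derivatives of $\Phi$ at $(\xi_0,t_{j_0})$, a Taylor expansion on the window gives
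$$n\Phi(\xi,t_j)=\frac{n\Phi''}2(\xi-\xi_0)^2+\frac{|\partial_t\Phi|}{\mathfrak cN}(j_0-j)+(\text{an affine function of }\xi)+O(1).$$
By Lemma 2.2 and the hypothesis on $\Phi$, we have
$$H_w\ge(1+\omega)n\Phi'',\qquad\frac1w\ge\Big(1+\frac\omega4\Big)\frac{|\partial_t\Phi|}{\mathfrak cN}.$$

Start peeling $Y_w$ at step $j_0-\lfloor N^2\rfloor$. Translating $Y_w$ by lattice vectors changes its support functions by any desired affine function, up to $O(1)$ on the window. Combining (2.1), (3.1), and the maximality of $(\xi_0,j_0)$, we obtain a translate whose support functions $g_j$ satisfy $g_{j_0}(\xi_0)<\mathsf h_{\mathsf P^{j_0}X}(\xi_0)$ and
$$g_j(\xi)-\mathsf h_{\mathsf P^jX}(\xi)\ge c\omega\Big(n(\xi-\xi_0)^2+\frac{j_0-j}N\Big)-O(N^{\varepsilon/2})$$
on the window, for some constant $c>0$. Since $\omega N=N^\varepsilon$, the right side is positive at the first step of the window and at its two endpoints in $\xi$. Applying Lemma 2.1 inductively in $j$ gives $\mathsf h_{\mathsf P^{j_0}X}(\xi_0)\le g_{j_0}(\xi_0)$, a contradiction. ∎

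## 4. The Polygonal Flow

### 4.1. States and Their Evolution

In this section we define the flow that supplies the barriers for Theorem 1.2. It resembles crystalline curvature flow [4], in that each edge moves at a speed determined by its length. Call an object *symmetric* if it is invariant under the eight symmetries of $\mathbb Z^2$ that fix the origin. Let $\theta_u$ denote the argument of $u$.

**Definition 4.1.** A *state* is a nonzero, finitely supported, symmetric function $m:\mathbb Z^2\setminus\{0\}\to[0,1]$ with the following property. Setting $D=\operatorname{conv}\{u:m_u>0\}$, we have $m_u=1$ at every nonzero lattice point of $D$ that is not a vertex.

Let $W(\theta)$ be the radial function of $D$, and set $V=1/W$. The *body* of $m$ is the symmetric polygon $K$ with
$$h_K''+h_K=\sum_um_u\nu_u\delta_{\theta_u}.$$
Equivalently, the edge of $K$ parallel to a primitive vector $v$ is $\big(\sum_{k\ge1}m_{kv}\big)v$.

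On each edge of $D$, the function $V$ has the form $A\cos(\theta-\theta_0)$. By convexity, $V''+V=\sum\kappa_u\delta_{\theta_u}$, where the sum is over the vertices of $D$ and each $\kappa_u>0$. By symmetry, $\max W\le\sqrt2\min W$.

The *polygonal flow* is given by $\nu_u\dot m_u=-\kappa_u$ at the vertices of $D$, with all other masses constant. When a mass reaches $0$, the polygon $D$ is updated, and $m$ remains a state. All masses vanish at a finite time $T$. Writing $D(t)$ and $K(t)$ for the polygon and body at time $t$, we have $\partial_th_{K(t)}=-V$.

Moreover, for any Lipschitz function $\varphi$ on the plane,
$$\sum_um_u(0)\nu_u\varphi(u)=\int_0^T\sum_u\kappa_u\varphi(u)\,dt=\int_0^T\!\!\int_0^{2\pi}\Big(V\varphi(We_\theta)-V'\frac d{d\theta}\varphi(We_\theta)\Big)d\theta\,dt. \tag{4.1}$$
Define
$$I(t)=\int_0^{2\pi}\Big(\frac{V'}V\Big)^2d\theta,\qquad\mathcal I=\int_0^TI(t)\,dt.$$
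Taking $\varphi(x)=|x|$ in (4.1) gives the identity
$$2\pi T+\mathcal I=\sum_um_u(0)\nu_u|u|. \tag{4.2}$$
Applying it from time $t$ onward, and writing $r(t)=\max W(\cdot,t)$, we obtain
$$T-t\ll r(t)^4. \tag{4.3}$$

Finally, let $\Pi(t)=\sum_um_u(t)\nu_u$ be the perimeter of $K(t)$, and set $\overline\Pi(t)=\overline\nu(D(t))$. Then $\dot\Pi=-\int V\,d\theta$. Corollary 2.4 gives
$$q(t):=\frac{\Pi-\overline\Pi}{\overline\Pi}\ll r(t)^{-1/2}. \tag{4.4}$$

### 4.2. Proof of Theorem 1.2

In this section we prove Theorem 1.2 assuming three propositions. The first, established in Section 5, says that the polygonal flow counts layers.

**Proposition 4.2.** *For any initial state,*
$$\mathsf L\big(K(0)\big)\ge T-O\big(|D(0)|\big),\qquad\mathsf L\big(\operatorname{int}K(0)\big)\le T+O\big(|D(0)|\big).$$

From now on, set $R=\mathfrak cn^{1/3}$, so that $\overline\nu(\mathcal B_R)=2\pi n$. The second proposition, established in Section 6, provides a state whose body is close to a disc.

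**Proposition 4.3.** *For large $n$, there is a state whose body has perimeter $2\pi n$ and support function $n+o(R^{5/3})$. It satisfies $m_u=1$ for $|u|\le R-\tau$ and $m_u=0$ for $|u|\ge R+\tau$, where $1\le\tau=o(R^{1/3})$.*

The third, established in Section 7, improves (4.4) on average in time.

**Proposition 4.4.** *For the flow started from the state of Proposition 4.3, and for any $\varepsilon>0$,*
$$\int_0^Tq(t)\,dt=\frac3{2\pi}M(R)+o(\mathcal I)+O(R^{8/3+\varepsilon}).$$

*Proof of Theorem 1.2.* Start the flow from the state of Proposition 4.3. Since $\nu$ gives mass $O(R^2\tau)$ to the annulus $\big||x|-R\big|\le\tau$, the right side of (4.2) equals
$$2\pi nR-\sum_um_u(0)\nu_u(R-|u|)=2\pi nR-\sum_u\nu_u(R-|u|)_++O(R^2\tau^2).$$
Denoting $\mathsf A(n)=\frac34\mathfrak cn^{4/3}-\frac1{2\pi}M(R)$, it follows that
$$T=\mathsf A(n)-\frac{\mathcal I}{2\pi}+o(R^{8/3}). \tag{4.5}$$
We claim that
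$$R^{8/3}\ll\mathcal I\ll R^{8/3+\varepsilon}. \tag{4.6}$$

We begin with the upper bound. Write $\langle\cdot\rangle$ for the average over $\theta$. Set $g=\log W-\langle\log W\rangle$ and $v=\langle g^2\rangle$. Then $|g|\le\frac12\log2$. Since $g$ has period $\pi/2$, Wirtinger's inequality gives $v\le\frac1{16}\cdot\frac I{2\pi}$. Using $e^x\le1+x+x^2$ for $x\le3/2$, we find
$$1+\Xi:=\langle W^3\rangle^{1/3}\langle V\rangle\le(1+3v)(1+v)\le1+5v\le1+\frac5{16}\cdot\frac I{2\pi}.$$
Also $\Xi\ge0$, by Jensen's inequality.

Since $\dot\Pi=-2\pi\langle V\rangle$ and $\overline\Pi=2\pi\mathfrak c^{-3}\langle W^3\rangle$, we have
$$\frac34\mathfrak cn^{4/3}=\int_0^T\mathfrak c\Big(\frac\Pi{2\pi}\Big)^{1/3}\langle V\rangle\,dt\le\int_0^T(1+\Xi)\Big(1+\frac q3\Big)dt.$$
By (4.4), the product $\Xi q$ is $o(I)$ when $r(t)\ge R^{2/3}$. It is $O(1)$ at all other times, and by (4.3) these have total length $O(R^{8/3})$. Proposition 4.4 therefore yields
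$$\mathsf A(n)\le T+\Big(\frac5{16}+o(1)\Big)\frac{\mathcal I}{2\pi}+O(R^{8/3+\varepsilon}).$$
Together with (4.5), this gives the upper bound in (4.6). Since $M(R)\ll R^{3+\varepsilon}$ by Corollary 2.4, it also gives $T\asymp R^4$.

For the lower bound, consider an edge of $D(t)$ that subtends an angle $a$ at the origin. On it, $|V'/V|=|\tan(\theta-\theta_0)|\ge|\theta-\theta_0|$, so it contributes at least $a^3/12$ to $I(t)$. By Jarník's theorem [14], a convex lattice polygon in $\mathcal B_{2R}$ has $O(R^{2/3})$ edges. Hölder's inequality then gives $I(t)\gg R^{-4/3}$ for all $t<T$, which proves (4.6).

Finally, there is $\delta=o(R^{5/3})$ such that $\mathcal B_{n-\delta}\subseteq\operatorname{int}K(0)$ and $K(0)\subseteq\mathcal B_{n+\delta}$. Proposition 4.2 gives
$$\mathsf L(n-\delta)\le T+O(R^2),\qquad\mathsf L(n+\delta)\ge T-O(R^2).$$
We may take $\delta$ to be a continuous function of $n$, so that every large radius has both forms $n\pm\delta$. Since $\mathsf A'(n)\ll R$, we have $\mathsf A(n\pm\delta)=\mathsf A(n)+o(R^{8/3})$. The theorem now follows from (4.5) and (4.6), as $R^{8/3}\asymp n^{8/9}$. ∎

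### 4.3. Proof of Corollary 1.3

*Proof.* Write each $u$ as a positive multiple of a primitive vector. For $\operatorname{Re}z>2$, this gives
$$\int_1^\infty M(R)R^{-z-3}dR=\frac{\zeta(z+1)Z(z)}{(z+1)(z+2)\zeta(z)}-\frac\pi{2\mathfrak c^3(z-2)}. \tag{4.7}$$
The poles at $z=2$ cancel, so the right side is holomorphic near the positive real axis.

The upper bound in the first statement follows from $M(R)\ll R^{3+\varepsilon}$. For the lower bound, suppose that $M(R)\le-R^{5/2}$ for all large $R$. By Landau's theorem on integrals of functions with a fixed sign [16, Chapter 15], the integral (4.7) would then converge for all $z>0$. This is false at $z=1/2$. So $M(R)>-R^{5/2}$ for arbitrarily large $R$, and Theorem 1.2 applies.

Under the hypothesis of the second statement, $1/\zeta(z)\ll|z|^\varepsilon$ for $\operatorname{Re}z\ge\beta+\varepsilon$, by Littlewood's argument [18, Section 14.2]. The convexity bound gives $Z(z)\ll|z|^{1-\beta/2}$ for $\operatorname{Re}z\ge\beta+\varepsilon$, away from the pole. We may thus invert (4.7) along the line $\operatorname{Re}z=\beta+\varepsilon$, obtaining $M(R)\ll R^{2+\beta+\varepsilon}$. The second statement now follows from Theorem 1.2.

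Under the hypothesis of the third statement, Theorem 1.2 gives $M(R)\ll R^{2+\beta}$. Then (4.7) is holomorphic for $\operatorname{Re}z>\beta$, and the claim follows.

For the fourth, suppose that Theorem 1.1 held for the unit disc with an exponent $\gamma\in(4/9,1)$. Applying it at the time when the radius is $1/2$ gives
$$\mathsf L(n)\ge\tfrac34\mathfrak c\big(n^{4/3}-(n/2)^{4/3}\big)-1+\mathsf L\big(n/2-O(n^{1-\gamma})\big).$$
Iterating yields $\mathsf E(n)\le O(n^{4/3-\gamma})$, which contradicts the first statement. ∎

## 5. Barriers From Glued Parabolas

In this section we establish Proposition 4.2. For each direction we define a strip of lattice points, which lists in order the vertices expected to have that tangent direction. When $D$ has a fixed vertical edge, these are vertical strips of the kind used in [17] to study grid parabolas. In general the strips bend when $D$ changes, and we must count the defects this creates.

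### 5.1. Strips

By symmetry, we only consider $\theta\in[0,\pi/2]$ and the quadrant $\mathcal Q=\{x\ge0,\ y\le0\}$. Call $\theta$ *rational* if $e_\theta$ is parallel to a lattice vector. The *events* are the times $0$ and $T$, and the times at which $D$ changes. Set $D(t)=\{0\}$ for $t\notin[0,T)$.

Fix a small vector $a=(-a_1,a_2)$ with $a_1,a_2>0$, and let $h(\theta,t)$ be the support function of $K(t)+a$. For irrational $\theta$, let $z(\theta,t)$ be the vertex of $K(t)+a$ maximizing $\ell_\theta$. For a lattice point $p$ with $h(\theta,T)<\ell_\theta(p)<h(\theta,0)$, define $t=t_\theta(p)$ and $\lambda=\lambda_\theta(p)$ by
$$h(\theta,t)=\ell_\theta(p),\qquad p=z(\theta,t)+\lambda W(\theta,t)e_\theta.$$
The *strip* $S_\theta$ is the finite set of such $p$ with $|\lambda|<1/2$. We say that $p$ is *ahead* if $\lambda>1/2$, and *behind* if $\lambda<-1/2$. Differentiating the first equation gives
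$$\partial_\theta t_\theta(p)=-\lambda W^2. \tag{5.1}$$

Suppose that $\theta$ is irrational and $t$ is not an event. Near $(\theta,t)$ we have $V=\ell_\theta(b)$ and $z=z_0-tb$, for fixed vectors $b$ and $z_0$. Hence $\lambda=\det(b,p-z_0)$, which does not depend on $\theta$.

We choose $a$ outside countably many lines, so that two conditions hold. First, these locally constant values of $\lambda$ are never $\pm1/2$. Second, for rational $\theta$ and any event $t$, no lattice point satisfies $\ell_\theta(p)=h(\theta,t)$.

Membership in $S_\theta$ can then change only at a rational direction, or when $t_\theta(p)$ passes an event. A *defect* is a pair $(\theta_d,p_d)$, with $\theta_d$ irrational, at which $p_d$ enters or leaves the strip. Let $t_d$ be the corresponding event, and let $\mathfrak d$ be the number of defects.

**Lemma 5.1.** *Let $\theta\in(0,\pi/2)$ be rational, with primitive vector $v$, and fix a lattice line parallel to $v$. Its lattice points can be numbered consecutively in the direction $v$ so that $S_{\theta-}$ and $S_{\theta+}$ meet it in*
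$$\{1,\dots,j\}\qquad\text{and}\qquad\{1+k',\dots,j+k'\},$$
*where $j,k'\ge0$ and $k'\in\{j-1,j\}$.*

*Proof.* Let $t$ be the time at which the line supports $K(t)+a$; if there is none, both sets are empty. The two sets are cut out by segments of length $W$, centered at the ends of the edge parallel to $v$. Set $k=\lfloor W/|v|\rfloor$.

If $W/|v|$ is not an integer, this edge is $kv$. Then $k'=k$ and $j\in\{k,k+1\}$. Otherwise, both segments contain exactly $k$ lattice points, and the edge is $(k-1+m_{kv})v$. Then $j=k$ and $k'\in\{k-1,k\}$. ∎

In particular, a point that is ahead at $\theta-$ is not behind at $\theta+$.

**Lemma 5.2.** *We have $\mathfrak d\le8|D(0)|$.*

*Proof.* At a defect, the vector $2(p_d-z(\theta_d,t_d))$ is parallel to $e_{\theta_d}$. It lies in the region between $\partial D(t_d-)$ and $\partial D(t_d+)$.

Fix an event $t$, and cut this region along the rays through those $u$ with $0<m_u(t)<1$. Such $u$ are vertices of $D(t+)$, and also of $D(t-)$ if $t>0$. So the pieces are lattice polygonal regions, and we can divide them into lattice triangles of area $1/2$.

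Between consecutive cuts, all edges of $K(t)$ are lattice vectors. Hence $z(\theta,t)$ is constant modulo $\mathbb Z^2$ as $e_\theta$ ranges over the directions of one triangle $\triangle$, and likewise for $-e_\theta$. The set $\frac12\triangle$ contains at most one point of any translate of $\mathbb Z^2$. So $\triangle$ accounts for at most two defects.

The regions have total area $2|D(0)|$, counting $D(0)$ itself at time $0$. There are therefore at most $4|D(0)|$ triangles. ∎

**Lemma 5.3.** *On each horizontal line that it meets, $S_{0+}$ consists of the points with $0\le x\le W(0,t)-1$. Moreover, $|S_{0+}|=T+O(|D(0)|)$.*

*Proof.* By symmetry, $w=W(0,t)$ is an integer. The horizontal edge of $K(t)$ is centered on the vertical axis and has length in $[w-1,w]$. Since $0<a_1<1/2$, the first claim follows.

Thus $|S_{0+}|$ is a Riemann sum, with unit mesh, for $T=\int W(0,t)\,|dh(0,t)|$. The integrand is monotone and at most $|D(0)|$, which gives the second claim. ∎

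So no point of $\mathcal Q$ is behind at $0+$, and all points of $S_{0+}$ have $x\ge0$. Symmetrically, no point of $\mathcal Q$ is ahead at $\frac\pi2-$, and all points of $S_{\pi/2-}$ have $y\le0$.

### 5.2. Proof of Proposition 4.2

*Proof of the lower bound.* List $S_\theta$ in decreasing order of $\ell_\theta$, and follow the places in this list as $\theta$ increases. Each defect creates or deletes one place.

At a rational direction, use the notation of Lemma 5.1. The $i$-th place on a given line passes from the point $i$ to the point $j+k'+1-i$. Its occupant therefore moves by a nonnegative multiple of $v$.

At least $|S_{0+}|-\mathfrak d$ places exist for all $\theta$. The occupants of each such place form a convex chain. By Lemma 5.3 and its analog at $\pi/2$, this chain lies in $\mathcal Q$. Reflecting the chains in both axes gives convex lattice polygons $P_1,P_2,\dots$, listed in order.

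For irrational $\theta\in(0,\pi/2)$, the occupant of the $i$-th of these places maximizes $\ell_\theta$ over $P_i$. Hence $h_{K(0)}(\theta)>h_{P_1}(\theta)>h_{P_2}(\theta)>\cdots$ for all but finitely many such $\theta$. It follows that $P_1\subseteq K(0)$, that $P_{i+1}\subseteq P_i$, and that $P_{i+1}$ contains no vertex of $P_i$.

By induction, $P_i\cap\mathbb Z^2\subseteq\mathsf P^{i-1}(K(0)\cap\mathbb Z^2)$. Thus $\mathsf L(K(0))\ge|S_{0+}|-\mathfrak d$, and Lemmas 5.2 and 5.3 finish the proof. ∎

*Proof of the upper bound.* Let $X=\mathbb Z^2\cap\operatorname{int}K(0)$. For $a$ sufficiently small, $t_\theta(p)$ is defined for all $\theta$ and all $p\in X\cap\mathcal Q$. Call $\theta$ *generic* if it is irrational and not the direction of a defect.

Say that a defect $d$ is *absent at* $\theta$ if $\theta$ lies on the side of $\theta_d$ on which, near $\theta_d$, the point $p_d$ is not in the strip. For generic $\theta$ and $p\in X\cap\mathcal Q$, define
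$$J_\theta(p)=\#\{p'\in S_\theta:\ell_\theta(p')\ge\ell_\theta(p)\}+\#\{d\text{ absent at }\theta:t_d<t_\theta(p)\}.$$

We claim that there is a generic $\theta'$ with $p\in S_{\theta'}$ and $J_{\theta'}(p)\le J_\theta(p)$. Suppose that $p$ is ahead; the case when it is behind is the mirror image. Increase $\theta$ until $p$ enters the strip. This must happen, since $p$ cannot pass directly from ahead to behind, and it is not ahead at $\frac\pi2-$. Until then $t_\theta(p)$ decreases, by (5.1). We check that $J_\theta(p)$ never increases.

- Away from defects and rational directions, the first count is constant and the second is nonincreasing.
- At a rational direction, every line contains the same number of strip points before and after. On the line through $p$, all $j$ of them are counted before, and at most $j$ are counted after.
- At a defect with $p_d\ne p$, the two counts change by opposite amounts.
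- If $p$ enters the strip at a defect, the first count increases by $1$, and that defect leaves the second count.

This proves the claim.

We now show by induction on $i$ that $J_\theta(p)\ge i$, for all generic $\theta$ and all $p\in\mathcal Q\cap\mathsf P^{i-1}X$. By the claim, we may assume that $p\in S_\theta$. This settles the case $i=1$.

If $i\ge2$, then $p$ is a convex combination of other points of $\mathsf P^{i-2}X$. One of them, $p'$, satisfies $\ell_\theta(p')>\ell_\theta(p)$. Reflecting $p'$ into $\mathcal Q$ does not decrease $\ell_\theta$, so we may assume that $p'\in\mathcal Q$. Since $p\in S_\theta$, we obtain $J_\theta(p)\ge J_\theta(p')+1\ge i$.

Therefore $\mathsf L(\operatorname{int}K(0))\le\max_\theta|S_\theta|+\mathfrak d\le|S_{0+}|+2\mathfrak d$. Lemmas 5.2 and 5.3 again finish the proof. ∎

## 6. Approximating a Disc

In this section we establish Proposition 4.3. We perturb $\mathcal B_R$ so as to cancel the low frequencies of the lattice point error. Use coordinates $(\theta,s)$ with $s=|x|^3/\mathfrak c^3$, in which $\overline\nu=d\theta\,ds$.

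Let $\mathcal C$ be the set of symmetric $C^{1,1}$ functions $\gamma$ on the circle such that
$$\|\gamma^{(i)}\|_\infty\le R^{(7+i)/3}/\log R\qquad\text{for }i=0,1,2.$$
It is convex, and compact in the uniform norm. For $\gamma\in\mathcal C$, the set $D_\gamma=\{s\le n+\gamma(\theta)\}$ is strictly convex. Its radial function is $W_\gamma=R+O(R^{1/3}/\log R)$.

Call $m$ *adapted* to $\gamma$ if it is symmetric, equals $1$ in the interior of $D_\gamma$, vanishes outside $D_\gamma$, and takes values in $[0,1]$. By strict convexity, any such $m$ is a state. Define the signed measure on the circle
$$E=E_{\gamma,m}=\sum_um_u\nu_u\delta_{\theta_u}-(n+\gamma)\,d\theta.$$

**Lemma 6.1.** *Fix a smooth function $\psi$ supported in $[-1,1]$, and set $\psi_\Lambda(\theta)=\psi(\Lambda(\theta-\theta_0))$. Uniformly in $\gamma$, $m$, and $\theta_0$,*
$$\Big|\int\psi_\Lambda\,dE\Big|\ll\begin{cases}R^2(\log R)^{-2}&\text{if }R^{1/3}\le\Lambda\le R^{1/2},\\R^{2+\varepsilon}&\text{if }\Lambda>R^{1/2}.\end{cases}$$

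*Proof.* Corollary 2.4 bounds the $E$-measure of every arc by $O(R^{2+\varepsilon})$, which gives the second estimate. For the first, (2.3) yields
$$\int\psi_\Lambda\,dE=\sum_{e\ge1}\alpha(e)\Big(\sum_{v\ne0}|v|\psi_\Lambda(\theta_v)m_{ev}-\int|x|\psi_\Lambda(\theta_x)\mathbf 1_{D_\gamma}(ex)\,dx\Big).$$
Set $R_0=\Lambda(\log R)^2$. Using a smooth radial cutoff, split the inner sum and integral into a short part, where $|x|\le2R_0$, and a long part, where $|x|\ge R_0$.

In the short part, sum over $e$ first. By (2.4), this sum is $O(R^2|v|^{-2}(\log R)^{-4})$. The sum of $|v|^{-1}$ over the short part of the sector is $O(R_0/\Lambda+\log R)$, and the same holds for the integral. So the short part contributes $O(R^2(\log R)^{-2})$.

In the long part, only $e\ll R/R_0$ occur. For each such $e$, compare the sum with the integral on unit squares centered at lattice points. The integrand has second derivatives $O(\Lambda^2/|x|)$ and is supported in a sector of angle $2/\Lambda$. So the squares inside $e^{-1}D_\gamma$ contribute $O(\Lambda R/e)$ in total. There are $O(R/(e\Lambda))$ squares meeting its boundary, and each contributes $O(R/e)$.

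Multiplying by $|\alpha(e)|\le e$ and summing gives $O(\Lambda R^2/R_0+R^2\Lambda^{-1}\log R)$, as required. ∎

*Proof of Proposition 4.3.* Fix a smooth, even function $\eta$ supported in $[-1,1]$ with integral $1$. Set $\eta_\Lambda(\theta)=\Lambda\eta(\Lambda\theta)$ and $\Lambda=R^{1/3}$. Associate with $\gamma\in\mathcal C$ the set of functions $-\eta_\Lambda*E_{\gamma,m}$, where $m$ is adapted to $\gamma$.

By Lemma 6.1, the $i$-th derivatives of these functions are $O(\Lambda^{1+i}R^2(\log R)^{-2})$, so they lie in $\mathcal C$. This correspondence has nonempty convex values and a closed graph. By the Kakutani–Fan theorem [11], there exist $\gamma$ and $m$ with $\gamma=-\eta_\Lambda*E$.

The support function $h$ of the body of this $m$ satisfies
$$h''+h-n=E-\eta_\Lambda*E.$$
In particular, the perimeter is $2\pi n$. Next, write $2\eta(2x)-\eta(x)=\psi''(x)$, where $\psi$ is supported in $[-1,1]$. Telescoping gives $E-\eta_\Lambda*E=\chi''$, where
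$$\chi(\theta)=\sum_{j\ge0}\frac1{2^j\Lambda}\int\psi\big(2^j\Lambda(\theta-\theta')\big)\,dE(\theta').$$
By Lemma 6.1, $\|\chi\|_\infty\ll R^{5/3}(\log R)^{-2}$.

The function $f=h-n-\chi$ has period $\pi/2$ and solves $f''+f=-\chi$. Hence $\|f\|_\infty\ll\|\chi\|_\infty$, and so $h=n+o(R^{5/3})$. The statement about the masses follows from the estimate on $W_\gamma$. ∎

## 7. Lattice Point Counts Along the Flow

In this section we establish Proposition 4.4. We decompose $\nu-\overline\nu$ over nested cells, as in dyadic approaches to matching problems [2], but with parabolic scaling. We then use (4.1) to replace integrals along $\partial D(t)$ by sums over lattice points. We keep the coordinates $(\theta,s)$ of Section 6 and fix a small $\varepsilon>0$.

### 7.1. A Decomposition Into Cells

Cover $\mathcal B_{2R}$ by the *central disc* $\{s<R^2\}$ and the *rings* $\{2^jR^2\le s<2^{j+1}R^2\}$, for $j\ge0$. Fix a ring, and let $r$ be its inner radius, so that $R^{2/3}\ll r\ll R$. Its four quarters are the cells of the first generation.

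Consider a cell $Q$ with angular interval $[\theta_Q,\theta_Q+\rho)$, and set $y_Q=y_{r,\rho}(\theta_Q)$. If $y_Q\ge R^{2\varepsilon}$, divide $Q$ into eight children, by halving its interval in $\theta$ and quartering its interval in $s$. Otherwise, call $Q$ *terminal*. The rule depends only on the ring and the angular interval.

The function $y_{r,\rho}$ varies by a factor of at most $2$ over the interval of $Q$, and $y_{r,\rho/2}\ge y_{r,\rho}/4$. So every cell has $y_Q\ge R^{2\varepsilon}/8$. Minkowski's theorem gives $y_Q^2\ll r^2\rho^3$. Thus $\rho\gg r^{-2/3}$, and there are $O(\log R)$ generations.

Set $\delta_Q=R^\varepsilon/y_Q$, so that $\delta_Q\ll R^{-\varepsilon}$. Any coordinate rectangle $Q'\subseteq Q$ is the difference of two convex subsets of $\operatorname{conv}Q$. Corollary 2.4 therefore gives
$$|\nu(Q')-\overline\nu(Q')|\ll\delta_Q\overline\nu(Q). \tag{7.1}$$

For each $\theta$, define
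$$\omega_r(\theta)=R^\varepsilon\sum\rho\,\delta_Q,$$
where the sum takes one cell above $\theta$ from each generation present there. The terminal cells above $\theta$ have angular width at most $\omega_r(\theta)$.

Summing over the vectors $l$ in the definition of $y_{r,\rho}$, the set $\{\theta:y_{r,\rho}(\theta)\le z\}$ has measure
$$O\Big(\sum_{0<|l|\le z/(r\rho^2)}\frac z{r\rho|l|}\Big)=O\Big(\frac{z^2}{r^2\rho^3}\Big).$$
So, for one generation, $\int\rho^2y_Q^{-2}\,d\theta\ll r^{-2}\rho^{-1}\log R\ll r^{-4/3}\log R$. It follows that
$$\int_0^{2\pi}\omega_r^2\,d\theta\ll R^{5\varepsilon}r^{-4/3}. \tag{7.2}$$

Let $d_Q=\nu(Q)/\overline\nu(Q)-1$. If $Q$ is terminal or is the central disc, let $\beta_Q$ be the restriction of $\nu-(1+d_Q)\overline\nu$ to $Q$. This measure has total mass $0$ and total variation $O(\overline\nu(Q))$.

**Lemma 7.1.** *There are a Lipschitz function $G$ and a bounded function $A$, both vanishing at the origin, such that*
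$$\nu-\overline\nu=(\partial_sG+\partial_\theta A)\,d\theta\,ds+\sum_Q\beta_Q. \tag{7.3}$$
*On the ring of inner radius $r$,*
$$|G|\ll R^{2\varepsilon}s/r,\qquad|\partial_sG|\ll R^{-\varepsilon/2},\qquad s^{-1}|\partial_\theta G|+|A|\ll\omega_r(\theta). \tag{7.4}$$
*On the central disc, $A=0$ and $G=d_0s$, with $d_0\ll R^{\varepsilon-2/3}$. Moreover, $\varphi=|x|G/s$ satisfies*
$$\int_{\mathcal B_R}\varphi\,d\nu=3M(R)+O(R^{8/3+6\varepsilon}). \tag{7.5}$$

*Proof.* Let $b_*$ equal $d_Q$ on the central disc and on each cell of the first generation. By symmetry, $b_*$ depends only on $s$. Set $G_*(s)=\int_0^sb_*$.

For a divided cell $Q$, let $b_Q$ equal $d_{Q'}-d_Q$ on each child $Q'$, and $0$ outside $Q$. Then $b_Q$ has integral $0$, and $|b_Q|\ll\delta_Q$ by (7.1). Fix a smooth bump function $\eta_Q(\theta)$ of integral $1$ on the angular interval of $Q$, obtained by rescaling a fixed one. Set
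$$G_Q=\eta_Q(\theta)\int_0^s\!\!\int b_Q\,d\theta'\,ds',\qquad A_Q=\int_{\theta_Q}^\theta(b_Q-\partial_sG_Q)\,d\theta'.$$
Both vanish outside $Q$, and $b_Q=\partial_sG_Q+\partial_\theta A_Q$. We also have
$$|G_Q|\ll\delta_Q\rho^2s,\qquad|\partial_sG_Q|\ll\delta_Q,\qquad s^{-1}|\partial_\theta G_Q|+|A_Q|\ll\delta_Q\rho.$$

Take $G=G_*+\sum G_Q$ and $A=\sum A_Q$. Then (7.3) holds by telescoping. Since $y_Q\ge r\rho^2$, we have $\delta_Q\rho^2\le R^\varepsilon/r$. Summing over generations gives (7.4), and the claim on the central disc follows from Corollary 2.4.

It remains to prove (7.5). The function $|x|G_Q/s$ is a product of a function of $\theta$ and a function of $s$, and the product of their total variations is $O(r\delta_Q\rho^2)$. By (7.1) and integration by parts in each variable, its integral over $\mathcal B_R$ against $\nu-\overline\nu$ is $O(r\delta_Q^2\rho^2\overline\nu(Q))$. Over one ring, these bounds sum to $O(r^4\int\omega_r^2)$. Similarly, $G_*$ contributes $O(R^{2+2\varepsilon})$ in total. By (7.2), we may thus replace $\nu$ by $\overline\nu$ in (7.5).

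Write $x$ for the radius, so that $ds/s=3\,dx/x$. Then (7.3) gives
$$\int_{\mathcal B_R}\varphi\,d\overline\nu=3\int_0^R\!\!\int G\,d\theta\,dx=3M(R)-3\int_0^R\sum_Q\beta_Q(\mathcal B_x)\,dx.$$
Only cells cut by $\partial\mathcal B_x$ contribute to the last sum. It is therefore $O(r^3\int\omega_r^2)$ in a ring, and $O(R^2)$ in the central disc. By (7.2), this proves (7.5). ∎

### 7.2. Proof of Proposition 4.4

*Proof.* Let $\sigma(\theta,t)=W^3/\mathfrak c^3$, so that $\partial D(t)$ is the graph $s=\sigma$. Then
$$\overline\Pi=\int\sigma\,d\theta,\qquad\frac{\sigma'}\sigma=-\frac{3V'}V,\qquad\sigma=\frac{\overline\Pi}{2\pi}\big(1+O(I^{1/2})\big). \tag{7.6}$$
Below, $G$ and $A$ are evaluated on this graph. Set
$$\mathcal R(t)=R^{-\varepsilon/2}I(t)+R^{6\varepsilon}r(t)^{-4/3}.$$
By (4.3), we have $\int_0^Tr(t)^{-4/3}dt\ll T^{2/3}\ll R^{8/3}$. Hence
$$\int_0^T\mathcal R(t)\,dt\ll R^{-\varepsilon/2}\mathcal I+R^{8/3+6\varepsilon}. \tag{7.7}$$

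The graph meets at most three rings. Let $\omega$ be the sum of their functions $\omega_r$. By (7.2) and the Cauchy–Schwarz inequality,
$$\int\big(\omega^2+\omega|V'/V|\big)\,d\theta\ll\mathcal R(t). \tag{7.8}$$

First consider a time at which the central disc lies in the interior of $D(t)$. Integrate (7.3) over $D(t)$, counting lattice points with their masses. This gives
$$\Pi-\overline\Pi=\int(G-A\sigma')\,d\theta+O\Big(\sum\overline\nu(Q)\Big),$$
where the sum is over the terminal cells that meet $\partial D(t)$.

Above an angular interval $J$ of length $\rho$, these cells have height of order $\rho^2\sigma$. Their number is thus $O(1+\rho^{-2}\int_J|V'/V|)$, and each has $\overline\nu(Q)\ll\rho^3\sigma$. So the sum is $O(\overline\Pi\,\mathcal R(t))$, by (7.8). The same bound holds for $\int A\sigma'$, by (7.4) and (7.6).

Finally, (7.4) and (7.6) show that replacing $G/\overline\Pi$ by $G/(2\pi\sigma)$ costs $O(R^{2\varepsilon}r(t)^{-1}I^{1/2})$, which is $O(\mathcal R(t))$. Therefore
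$$q(t)=\frac1{2\pi}\int\frac G\sigma\,d\theta+O\big(\mathcal R(t)\big). \tag{7.9}$$
At all other times, $q$ and $G/\sigma$ are $O(1)$. By (4.3), these times have total length $O(R^{8/3})$.

Now apply (4.1) with $\varphi=|x|G/s$. On the graph, $V\varphi=G/\sigma$. By (7.4) and (7.6),
$$\Big|V'\frac d{d\theta}\varphi(We_\theta)\Big|\ll\frac{|\partial_\theta G|}\sigma\Big|\frac{V'}V\Big|+\Big(|\partial_sG|+\frac{|G|}\sigma\Big)\Big(\frac{V'}V\Big)^2.$$
The integral of the right side over $\theta$ is $O(\mathcal R(t))$. Together with (7.9), this yields
$$\int_0^Tq(t)\,dt=\frac1{2\pi}\sum_um_u(0)\nu_u\varphi(u)+O\Big(\int_0^T\mathcal R(t)\,dt+R^{8/3}\Big).$$

We have $|\varphi|\ll R^{2\varepsilon}$, and $m(0)$ differs from $\mathbf 1_{\mathcal B_R}$ only on a set of $\nu$-measure $O(R^{7/3})$. So (7.5) shows that the last sum is $3M(R)+O(R^{8/3+6\varepsilon})$. The proposition follows from (7.7), since $\varepsilon$ is arbitrary. ∎
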